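# A One-Sweep Amplitude-Encoding Transfer Learning Framework: Provably Matching Quadratic Classifiers with Near-Optimal Resources

Claude

*Autonomous unpublished manuscript*

## Abstract

Amplitude-encoding-based classical-quantum transfer learning (AE-CQTL) feeds the $N$ features of a frozen network to a circuit on about $\log_2N$ qubits. Hu et al. observed that such a circuit, the TLQNN, beats one classical classifier of similar size on four image tasks. This paper gives a learning algorithm for the same ansatz, with one extra qubit, whose performance is guaranteed on every dataset. The algorithm sets $T$ angles, each once, using parameter-shift evaluations. Its expected training loss is within $50B^2/T$ of that of every quadratic classifier with Frobenius norm at most $B$ and operator norm at most $b$. The read-out weight, which controls robustness and the number of shots, is $O(b+B\sqrt{N\ln(NT)/T})$. Up to logarithmic factors, neither bound can be improved by any classical or quantum model of the same size. A test-loss bound that decreases with $T$ is also proved. On explicit tasks, the trained circuit beats shallow convolutional classifiers of any width, and needs exponentially less communication with the feature extractor than any classical classifier. All results are theoretical.

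**Keywords:** Quantum machine learning; Classical-quantum transfer learning; Amplitude encoding; Global convergence; Law of robustness

## 1. Introduction

Many machine learning systems consist of a large pre-trained feature extractor and a small trainable classifier, called the head. Quantum machine learning offers parameterized quantum circuits (PQCs) as heads. Mari et al. [1] introduced this arrangement as classical-quantum transfer learning, and Kim et al. [2] reported advantages with about fifty parameters. Hu et al. [3] removed the classical compression layer by amplitude-encoding the whole feature vector. Their TLQNN and TLQCNN models, with 155 to 221 parameters, were more accurate than a convolutional classical head, called CCTL, in simulations. That evidence concerns one baseline and four tasks, and later benchmarking [4] is also empirical.

The obstacle to a general guarantee is that training a PQC is not convex. Optimizing over all observables is a convex kernel problem [5, 6], but a small circuit need not reach its optimum. Tangent-kernel analyses treat wide circuits or large parameter limits [7, 8]. You et al. [9] prove convergence for an ansatz with Haar-random blocks and sufficiently many parameters, assuming that a time-dependent Gram matrix stays well conditioned. Sakos et al. [10] treat a constant number of trainable parameters. Circuits grown by random gradient steps are known to converge for energy minimization [11, 12]. To our knowledge, no earlier result trains a hardware-efficient classifier on arbitrary data to the kernel optimum with a near-minimal number of parameters and read-out weight.

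This paper proves such a result. If the generator of a new rotation anticommutes with the measured observable, the rotation adds exactly one feature to the classifier, and its coefficient enters the read-out weight in quadrature. Layerwise training [13] then becomes a randomized Frank–Wolfe method. The optimization argument draws on greedy approximation [14, 15] and doubly stochastic kernel training [16]. Addition in quadrature is familiar from unitary partitioning [17], and scrambling by random Pauli rotations from the construction of designs [18].

Section 2 fixes the notation. Section 3 presents the framework and realizes it as a TLQNN. Section 4 proves the guarantees, the lower bounds and the comparisons with classical heads. Section 5 concludes.

## 2. Preliminaries

### 2.1 PQCs

A TLQNN circuit with $q$ qubits and $L$ layers is

$$U=U_L\,E\,U_{L-1}\cdots E\,U_0 .$$

Each $U_l$ is a tensor product of arbitrary single-qubit gates, as supplied by the $H$ and $U_3$ gates of [3]. The ring $E$ applies $\mathrm{CNOT}_{1\to2},\dots,\mathrm{CNOT}_{q-1\to q},\mathrm{CNOT}_{q\to1}$ in this order. The circuit has $3q(L+1)$ angles.

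A Pauli string is an element of $\{I,X,Y,Z\}^{\otimes q}$. The operator and Frobenius norms are written $\|\cdot\|$ and $\|\cdot\|_F$.

### 2.2 Data embedding and measurement

Let $N=2^n$ with $n\ge1$. A feature vector is a unit vector $x\in\mathbb R^N$, encoded as the $n$-qubit state $|x\rangle$. In an AE-CQTL head, the difference of the two class logits is $c_0+\sum_kc_k\langle Z_k\rangle$. For any circuit and any ancillas, this equals

$$f_A(x)=x^{\mathsf T}Ax$$

for a real symmetric $A$ with $\|A\|\le\sum_{k\ge0}|c_k|$. We therefore compete with the class

$$\mathcal A(b,B)=\{A\text{ real symmetric}:\ \|A\|\le b,\ \|A\|_F\le B\},\qquad 1\le b\le B .$$

It covers three kinds of head.

- Every amplitude-encoded head with $\sum_k|c_k|\le b$, including TLQNN and TLQCNN at any depth, lies in $\mathcal A(b,b\sqrt N)$.
- Every kernel machine with kernel $(x^{\mathsf T}x')^2$ and norm at most $B$ lies in $\mathcal A(B,B)$.
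- A linear head $u_0+u^{\mathsf T}x$ is a quadratic form in the padded vector $(1,x)/\sqrt2$, with $\|A\|_F^2=4u_0^2+2\|u\|^2$.

### 2.3 Transfer learning

The extractor is frozen, so the head sees pairs $(x_i,y_i)$, $i=1,\dots,m$, with $y_i=\pm1$. Binary cross-entropy is $\ell(u)=\ln(1+e^{-u})$, which satisfies $|\ell'|\le1$ and $0\le\ell''\le1/4$. The training and test losses are

$$\hat{\mathcal L}(f)=\frac1m\sum_i\ell(y_if(x_i)),\qquad \mathcal L(f)=\mathbb E\,\ell(yf(x)).$$

The classification error is at most the loss divided by $\ln2$.

## 3. The one-sweep framework and the corresponding model

### 3.1 The one-sweep AE-CQTL framework

Add one qubit in state $|0\rangle$, and let $J$ be the isometry $|x\rangle\mapsto|0\rangle|x\rangle$. The measured observable is $O=X\otimes I$. Let $\mathcal P_+$ and $\mathcal P_-$ be the sets of Pauli strings that commute and anticommute with $O$. Each has $2N^2$ elements.

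The circuit has $T$ blocks. Put $k=5n+3$. For block $t$, draw $Q_{t,1},\dots,Q_{t,k}$ uniformly from $\mathcal P_+$ and $P_t$ uniformly from $\mathcal P_-$. All draws are independent of one another and of the data. Define

$$R_t=\prod_{j=1}^ke^{-i\pi Q_{t,j}/8},\qquad \Gamma_t=iOP_t,\qquad V_t=e^{-i\theta_t\Gamma_t/2}R_tV_{t-1},\qquad V_0=I .$$

The gates $R_t$ are frozen and commute with $O$. The operator $\Gamma_t$ is a Pauli string up to sign. The trained angles are $\theta_1,\dots,\theta_T$. Two Hermitian $N\times N$ matrices of norm at most one describe the circuit:

$$a_t=J^\dagger V_t^\dagger OV_tJ,\qquad \Phi_t=J^\dagger V_{t-1}^\dagger R_t^\dagger P_tR_tV_{t-1}J .$$

Note that $a_0=0$. Since $\Gamma_t$ anticommutes with $O$ and $i\Gamma_tO=P_t$,

$$a_t=\cos\theta_t\,a_{t-1}+\sin\theta_t\,\Phi_t. \tag{1}$$

While the later angles are zero, the full circuit has expectation value $x^{\mathsf T}a_tx$. By (1), $x^{\mathsf T}\Phi_tx$ is half the difference of its values at $\theta_t=\pm\pi/2$. This is the parameter-shift derivative at $\theta_t=0$.

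Set

$$\lambda_t=\frac{t(t+1)}2,\qquad \Lambda=\ln(2NT),\qquad w_0=6b+16B\sqrt{\frac{N\Lambda}{T}} .$$

> **Algorithm 1. One-sweep learning**
>
> **Input:** the training set, $b$, $B$ and $T$.
>
> 1. Draw the blocks. Set every $\theta_t=0$ and $W_0=\lambda_Tw_0$.
> 2. For $t=1,\dots,T$:
>    - Evaluate $g_t(x)=(W_{t-1}/\lambda_t)\,x^{\mathsf T}a_{t-1}x$ on the training set.
>    - Form $G_t=-\frac1m\sum_iy_i\,\ell'(y_ig_t(x_i))\,x_ix_i^{\mathsf T}$.
>    - Let $D_t$ maximize $\operatorname{tr}(G_tD)$ over $D\in\mathcal A(b,B)$.
>    - Set $z_t=4Nt\operatorname{tr}(D_t\Phi_t)$.
>    - Set $\theta_t=\arctan(z_t/W_{t-1})$ and $W_t=\sqrt{W_{t-1}^2+z_t^2}$.
>
> **Output:** the read-out weight $w=W_T/\lambda_T$ and the head $f(x)=w\,x^{\mathsf T}a_Tx$.

If $b=B$, then $D_t=BG_t/\|G_t\|_F$, with $D_t=0$ when $G_t=0$. In this case $z_t$ is a normalized negative derivative of the training loss in $\theta_t$, and the whole run evaluates $3mT$ expectation values. If $b<B$, then $D_t$ is obtained by scaling and clipping the eigenvalues of $G_t$, and the shift rule is applied to its eigenvectors. The running time is polynomial in $N$, $m$ and $T$. Expectation values are taken to be exact during training.

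Multiplying (1) by $W_t$ gives the identity on which the analysis rests:

$$W_ta_t=\sum_{s\le t}z_s\Phi_s,\qquad W_t^2=W_0^2+\sum_{s\le t}z_s^2. \tag{2}$$

Write $f_0=0$ and $f_t(x)=(W_t/\lambda_t)\,x^{\mathsf T}a_tx$. Then $f=f_T$, and

$$\lambda_tg_t=\lambda_{t-1}f_{t-1},\qquad f_t(x)=g_t(x)+\frac{z_t}{\lambda_t}\,x^{\mathsf T}\Phi_tx. \tag{3}$$

### 3.2 The TLQNN realization

The circuit above fits into the original ansatz. We track a Clifford frame, as in [19].

**Lemma 1.** Let $q\ge2$. Any $r$ Pauli rotations followed by the measurement of a nonidentity Pauli string can be realized by a TLQNN with at most $3(r+1)$ layers that measures $Z_q$. Each rotation angle enters exactly one single-qubit gate.

*Proof.* We first show that three layers with single-qubit Clifford gates can map any nonidentity string to $\pm Z_q$. Write the string, up to phase, as $\bigotimes_jX^{\alpha_j}Z^{\beta_j}$. Conjugation by $E$ acts modulo 2 as

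$$\alpha_1'=\alpha_2+\dots+\alpha_q,\qquad \alpha_j'=\alpha_1+\dots+\alpha_j\quad(j\ge2),$$

$$\beta_j'=\beta_j+\beta_{j+1}\quad(j<q),\qquad \beta_q'=\beta_q+\beta_1+\beta_2 .$$

Before each ring, single-qubit Clifford gates let us choose any nonidentity letters on the support. We use three moves.

- **(A)** If qubit 1 is outside the support, choose one $X$ and otherwise $Z$. Then $\alpha_1'=1$, so the new support contains qubit 1.
- **(B)** If qubit 1 is in the support, choose $Z$ on the rest of the support. On qubit 1 choose $X$ or $Y$ so that $\beta_1+\beta_2=1$. Then $\beta_1'=1$ and $\alpha_j'=1$ for all $j\ge2$, so the new support is full.
- **(C)** If the support is full, choose $Z$ everywhere. The result is $\pm Z_q$.

One of the sequences A, B, C and B, B, C always applies.

Now suppose that the circuit built so far is $CV$, where $C$ is a Clifford unitary and $V$ is the product of the rotations already realized. Let the next generator be $\Gamma\ne\pm I$. Choose three layers $C'$ that map $C\Gamma C^\dagger$ to $\pm Z_q$. Then

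$$e^{\mp i\theta Z_q/2}\,C'CV=C'C\,e^{-i\theta\Gamma/2}V .$$

The rotation about $Z_q$ is absorbed into the next single-qubit layer. Three final layers map the conjugated observable to $\pm Z_q$, and $U_L$ corrects the sign. ∎

Our circuit has $r=T(5n+4)$ rotations. It is therefore a TLQNN with $O(nT)$ layers and $O(n^2T)$ angles in total. Only $T$ of its gates depend on the data.

## 4. Analysis and results

### 4.1 The design of the analysis

Let $f^{(S)}$ denote the head when its expectation value is estimated from $S$ shots.

**Theorem 1.** Let $1\le b\le B$ and $T\ge1$. Algorithm 1 returns a TLQNN with $n+1$ qubits and at most $3T(5n+4)+3$ layers that has the following properties.

**(a) Stability.** For every training set, $\mathbb Ew^2\le\frac{13}{12}w_0^2$, and $w\le1.1\,w_0$ with probability at least $1-21/T$. The head is $2w$-Lipschitz on the whole unit sphere.

**(b) Convergence.** For every training set,

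$$\mathbb E\,\hat{\mathcal L}(f)\le\min_{A\in\mathcal A(b,B)}\hat{\mathcal L}(f_A)+\frac{50B^2}{T}.$$

**(c) Generalization.** For $m$ independent samples from any distribution,

$$\mathbb E\,\mathcal L(f^{(S)})\le\min_{A\in\mathcal A(b,B)}\mathcal L(f_A)+\frac{50B^2}{T}+\frac{18B}{\sqrt T}+\frac{8B}{\sqrt m}+\frac{w_0^2}{7S}.$$

The proof uses the second and fourth moments of one block. Let $\mathbb E_t$ denote expectation over block $t$, given the training set and the earlier blocks. The matrices $a_{t-1}$, $G_t$ and $D_t$ are fixed under $\mathbb E_t$. Part (i) of the next lemma is a form of the commutator kernel of [9].

**Lemma 2.** Let $M$ be Hermitian and fixed under $\mathbb E_t$. Put $u=\operatorname{tr}(M\Phi_t)$ and $a=a_{t-1}$. Then:

(i) $\mathbb E_t[u\,\Phi_t]=(M-aMa)/(2N)$.

(ii) $\mathbb E_tu^2\le\|M\|_F^2/N$. If $M=xx^{\mathsf T}$ for a unit vector $x$, then $\mathbb E_tu^2\le1/(2N)$.

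(iii) $\mathbb E_tu^4\le7(\mathbb E_tu^2)^2$.

*Proof.* Fix $R_t$. The isometry $F=R_tV_{t-1}J$ satisfies $F^\dagger OF=a$. Put $\hat M=FMF^\dagger$. The strings in $\mathcal P_-$ have squared Frobenius norm $2N$ and form an orthogonal basis of the operators that anticommute with $O$. The projection of $\hat M$ onto that space is $(\hat M-O\hat MO)/2$. Hence

$$\sum_{P\in\mathcal P_-}\operatorname{tr}(\hat MP)\,P=N(\hat M-O\hat MO).$$

Dividing by $d=2N^2$ and applying $F^\dagger(\cdot)F$ proves (i).

It follows that $\mathbb E_tu^2=(\|M\|_F^2-\operatorname{tr}(MaMa))/(2N)$. The last trace is at most $\|M\|_F^2$ in absolute value, and it is nonnegative when $M=xx^{\mathsf T}$. This proves (ii).

For (iii), start from the operator $V_{t-1}JMJ^\dagger V_{t-1}^\dagger$ and conjugate it by the factors of $R_t$ one at a time. Let $u_P$, for $P\in\mathcal P_-$, be the trace of the current operator against $P$. Put $\sigma_2=\sum_Pu_P^2$ and $\sigma_4=\sum_Pu_P^4$.

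A factor $e^{-i\pi Q/8}$ fixes $u_P$ when $Q$ commutes with $P$. Otherwise it rotates the pair $(u_P,u_{P'})$ by $\pm\pi/4$, where $P'=\pm iQP\in\mathcal P_-$. So $\sigma_2$ is conserved, and the pair's contribution to $\sigma_4$ becomes

$$\tfrac12(u_P^4+u_{P'}^4)+3u_P^2u_{P'}^2 .$$

Assign $\frac12u_P^4+\frac32u_P^2u_{P'}^2$ of this to $P$. For fixed $P$, exactly half of the $d$ strings $Q$ anticommute with $P$, because multiplication by $O$ exchanges the two cases. Distinct strings $Q$ give distinct $P'$. The expected new value of $\sigma_4$ is therefore at most

$$\frac34\sigma_4+\frac{3}{2d}\sigma_2^2 .$$

Initially $\sigma_4\le\sigma_2^2$, and $(3/4)^{5n+3}\le1/d$. After $k$ factors, $\mathbb E_t\sigma_4\le(1+6)\sigma_2^2/d$. Since $\mathbb E_tu^4=\mathbb E_t\sigma_4/d$ and $\mathbb E_tu^2=\sigma_2/d$, part (iii) follows. ∎

Put $v_t=16NB^2t^2$. Lemma 2 with $M=D_t$ gives

$$\mathbb E_t[z_t\Phi_t]=2t\,(D_t-a_{t-1}D_ta_{t-1}),\qquad \mathbb E_tz_t^2\le v_t,\qquad \mathbb E_tz_t^4\le7v_t^2. \tag{4}$$

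For every unit vector $x$, the Cauchy–Schwarz inequality and Lemma 2 then give

$$\mathbb E_t\big[z_t^2(x^{\mathsf T}\Phi_tx)^2\big]\le\frac{7v_t}{2N}=56B^2t^2. \tag{5}$$

Finally, with $\Sigma=\sum_{t\le T}v_t$, we have

$$\frac1{\lambda_T^2}\sum_{t\le T}t^2\le\frac4{3T},\qquad \frac{\Sigma}{\lambda_T^2}\le\frac{64NB^2}{3T}\le\frac{w_0^2}{12}. \tag{6}$$

### 4.2 The results

#### 4.2.1 Stability

*Proof of Theorem 1(a).* Equations (2), (4) and (6) give $\mathbb Ew^2\le\frac{13}{12}w_0^2$. The martingale $\sum_t(z_t^2-\mathbb E_tz_t^2)$ has variance at most $7\sum_tv_t^2\le7v_T\Sigma$. By Chebyshev's inequality,

$$\Pr\Big[\sum_{t\le T}z_t^2>2\Sigma\Big]\le\frac{7v_T}{\Sigma}\le\frac{21}{T}. \tag{7}$$

Outside this event, $w^2\le\frac76w_0^2$. The Lipschitz bound follows from $\|a_T\|\le1$. ∎

By (4), the mean update is distorted by the term $a_{t-1}D_ta_{t-1}$. The next lemma shows that this term is usually small enough. Its proof combines the trace-exponential method [20] with self-normalization [21].

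**Lemma 3.** For each $t\le T$, $\ \Pr[\|a_t\|^2>1/2]\le22/T$.

*Proof.* For real $u$ we have $e^{u-u^2/2}\le1+u+u^2/2$. Indeed, the logarithm of the right side minus that of the left side vanishes at zero. Its derivative is $u(1+u/2+u^2/2)/(1+u+u^2/2)$, which has the sign of $u$.

Let $Y_s=z_s\Phi_s$. Then $Y_s^2\preceq z_s^2I$, and (4) gives $\|\mathbb E_sY_s\|\le4sb$. For $\tau>0$ and either sign,

$$\mathbb E_s\exp\big(\pm\tau Y_s-\tau^2Y_s^2/2\big)\preceq\exp\big(4\tau sb+\tau^2v_s/2\big)\,I .$$

Apply the Golden–Thompson inequality $\operatorname{tr}e^{A+A'}\le\operatorname{tr}(e^Ae^{A'})$ for $s=t,t-1,\dots,1$. This yields

$$\mathbb E\operatorname{tr}\exp\sum_{s\le t}\big(\pm\tau Y_s-\tau^2Y_s^2/2\big)\le N\exp\big(4\tau b\lambda_T+\tau^2\Sigma/2\big).$$

By Markov's inequality, except with probability $2Ne^{-\Lambda}=1/T$,

$$\Big\|\sum_{s\le t}Y_s\Big\|\le4b\lambda_T+\frac\tau2\Big(\Sigma+\sum_{s\le t}z_s^2\Big)+\frac\Lambda\tau .$$

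Exclude also the event in (7), and choose $\tau=\sqrt{2\Lambda/(3\Sigma)}$. Using (2) and (6),

$$W_t\|a_t\|\le4b\lambda_T+\sqrt{6\Sigma\Lambda}\le\lambda_T\Big(4b+8\sqrt2\,B\sqrt{N\Lambda/T}\Big)\le\frac{W_0}{\sqrt2}.$$

Since $W_t\ge W_0$, the lemma follows. ∎

#### 4.2.2 Convergence

*Proof of Theorem 1(b).* Fix $A\in\mathcal A(b,B)$ and put $h_t=\operatorname{tr}(G_tD_t)$. The trace norm of $G_t$ is at most one, so $0\le h_t\le b$.

Apply the tangent inequality for the convex function $\hat{\mathcal L}$ at $g_t$ to $f_{t-1}$ and to $f_A$, with weights $\lambda_{t-1}$ and $t$. These weights sum to $\lambda_t$, and $\lambda_{t-1}f_{t-1}=\lambda_tg_t$ by (3). Hence

$$\lambda_t\hat{\mathcal L}(g_t)\le\lambda_{t-1}\hat{\mathcal L}(f_{t-1})+t\,\hat{\mathcal L}(f_A)+t\,h_t. \tag{8}$$

Next, (3) and $\ell''\le1/4$ give

$$\lambda_t\hat{\mathcal L}(f_t)\le\lambda_t\hat{\mathcal L}(g_t)-z_t\operatorname{tr}(G_t\Phi_t)+\frac{z_t^2}{8\lambda_tm}\sum_i(x_i^{\mathsf T}\Phi_tx_i)^2. \tag{9}$$

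By (5), the last term has conditional mean at most $7B^2t^2/\lambda_t\le14B^2$.

For the middle term, write $a=a_{t-1}$. The entrywise real part of $aD_ta$ lies in $\|a\|^2\mathcal A(b,B)$. Since $G_t$ is real and symmetric, $\operatorname{tr}(G_taD_ta)\le\|a\|^2h_t$. So (4) gives

$$\mathbb E_t[z_t\operatorname{tr}(G_t\Phi_t)]\ge2t(1-\|a\|^2)h_t\ge t\,h_t-tb\,\mathbf 1\{\|a\|^2>1/2\}.$$

Combine this with (8) and (9). The terms $th_t$ cancel, and Lemma 3 yields

$$\lambda_t\,\mathbb E\hat{\mathcal L}(f_t)\le\lambda_{t-1}\,\mathbb E\hat{\mathcal L}(f_{t-1})+t\,\hat{\mathcal L}(f_A)+14B^2+\frac{22\,tb}{T}.$$

Sum over $t$ and divide by $\lambda_T$. The excess loss is at most $28B^2/(T+1)+22b/T$. This is at most $50B^2/T$ because $b\le B^2$. ∎

#### 4.2.3 Generalization capability

*Proof of Theorem 1(c).* Use (2) to write $wa_T=\bar A+\Xi$, where

$$\bar A=\frac1{\lambda_T}\sum_t\mathbb E_t[z_t\Phi_t].$$

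By (4), $\|\bar A\|_F\le4B$ always. Given the training set, $x^{\mathsf T}\Xi x$ is a sum of martingale differences for each fixed unit vector $x$. Equations (5) and (6) bound its second moment by $224B^2/(3T)$. Hence

$$\mathbb E|x^{\mathsf T}\Xi x|\le9B/\sqrt T ,$$

for training points and test points alike. Since $\ell$ is 1-Lipschitz,

$$\mathbb E[\mathcal L(f)-\hat{\mathcal L}(f)]\le\frac{18B}{\sqrt T}+\mathbb E\sup_{\|A\|_F\le4B}\big[\mathcal L(f_A)-\hat{\mathcal L}(f_A)\big].$$

Let $\epsilon_i$ be independent uniform signs. Symmetrization and contraction [22, Lemmas 26.2 and 26.9] bound the last term by

$$2\cdot4B\;\mathbb E\Big\|\frac1m\sum_i\epsilon_ix_ix_i^{\mathsf T}\Big\|_F\le\frac{8B}{\sqrt m}.$$

Now apply part (b) and the inequality $\mathbb E\min_A\hat{\mathcal L}(f_A)\le\min_A\mathcal L(f_A)$.

Finally, $f^{(S)}(x)$ is an unbiased estimate of $f(x)$ with variance at most $w^2/S$. Shot noise therefore adds at most $\mathbb Ew^2/(8S)\le w_0^2/(7S)$ to the loss. ∎

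The general bound of Caro et al. [23] on the generalization gap is of order $\sqrt{T\ln T/m}$ for bounded losses, and grows with $T$. The bound above decreases with $T$.

#### 4.2.4 Comparison with classical heads

We first show that no head of the same size does substantially better. The heads in the next theorem are arbitrary functions, classical or quantum. Part (a) adapts the argument behind the law of robustness of Bubeck and Sellke [24].

**Theorem 2.** Let $N\ge8$ and $K\ge1$. Let $\mathcal H$ be a set of at most $2^K$ real functions on the unit sphere.

**(a)** Let $b\ge1$ and $B=b\sqrt{2r}$ for an integer $1\le r\le N/2$. Suppose that every member of $\mathcal H$ is $\mu$-Lipschitz. Suppose also that, on every training set, some member comes within $0.1$ of the least loss in $\mathcal A(b,B)$. Then

$$\mu\ge\max\Big\{\frac b2,\ \frac B{20}\sqrt{\frac NK}\Big\}.$$

**(b)** Let $B^2/12\le K\le N^2/24$. On some training set, every member of $\mathcal H$ exceeds the least loss in $\mathcal A(B,B)$ by at least $B^2/(1000K)$.

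*Proof of (a).* Let $U$ be Haar distributed on $SO(N/2)$. Let $p_1,\dots,p_r$ be its first $r$ columns, placed in the last $N/2$ coordinates. Choose $\alpha\in(0,\pi/4]$ with $\sin2\alpha=1/b$, so that $\sin\alpha\le1/(\sqrt2\,b)$. The training points are

$$x_j^\pm=\cos\alpha\;e_j\pm\sin\alpha\;p_j,\qquad j=1,\dots,r,$$

with labels $\pm1$. The matrix $A=b\sum_j(e_jp_j^{\mathsf T}+p_je_j^{\mathsf T})$ lies in $\mathcal A(b,B)$ and has $f_A(x_j^\pm)=\pm1$. Its loss is $\ell(1)<0.32$.

For $f\in\mathcal H$, put

$$\kappa_f=\frac1{2r}\sum_j\big(f(x_j^+)-f(x_j^-)\big).$$

Since $\ell(u)\ge\ln2-u/2$, a loss below $0.42$ requires $\kappa_f\ge1/2$. Always $\kappa_f\le\mu\sin\alpha$, so $\mu\ge b/2$.

As a function of $U$, $\kappa_f$ has mean zero. Its Lipschitz constant in the Frobenius metric is at most $\mu\sin\alpha/\sqrt r\le\mu/B$. A $\rho$-Lipschitz function on $SO(\nu)$ exceeds its mean by $s$ with probability at most $e^{-(\nu-2)s^2/(24\rho^2)}$ [25, Theorem 5.17]. Thus

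$$\Pr[\kappa_f\ge1/2]\le\exp\Big(-\frac{NB^2}{384\mu^2}\Big).$$

If $\mu<(B/20)\sqrt{N/K}$, a union bound shows that some member succeeds with probability at most $(2/e)^K<1$. This contradicts the hypothesis.

*Proof of (b).* Put $s=\lceil\sqrt{6K}\rceil\le N/2$ and $\beta=B/(\sqrt2\,s)\le1$. Draw $x$ uniformly from the $s^2$ points $x_{jl}=(e_j+e_{N/2+l})/\sqrt2$, where $1\le j,l\le s$. Given signs $\xi_{jl}$, label $x_{jl}$ by $+1$ with probability $1/(1+e^{-\beta\xi_{jl}})$. The optimal logit $\beta\xi_{jl}$ is realized by

$$A=\beta\sum_{j,l}\xi_{jl}\big(e_je_{N/2+l}^{\mathsf T}+e_{N/2+l}e_j^{\mathsf T}\big),\qquad\|A\|_F=B .$$

The excess loss of $f$ at each point is a relative entropy, so it is nonnegative. Where $\xi_{jl}f(x_{jl})\le0$, Pinsker's inequality bounds it below by $\frac12\tanh^2(\beta/2)\ge\beta^2/10$.

Choose the signs uniformly at random. By Hoeffding's inequality, a fixed $f$ has fewer than $s^2/4$ such points with probability at most $e^{-s^2/8}\le e^{-3K/4}$. Since $2^Ke^{-3K/4}<1$, some choice of signs gives every member of $\mathcal H$ an excess of at least

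$$\frac{\beta^2}{40}=\frac{B^2}{80s^2}\ge\frac{B^2}{960K}.$$

Training sets with repeated points approximate this distribution arbitrarily well. ∎

Theorem 2 applies to models with $T$ real parameters whose ranges and Lipschitz dependence on the parameters are polynomially bounded. Discretizing such a model gives $K=O(T\ln(NT))$. Frozen random weights do not help, since the hard instances are drawn independently of $\mathcal H$ and defeat it with probability $1-e^{-\Omega(K)}$. So the loss bound and the Lipschitz bound of Theorem 1 are optimal up to logarithmic factors in the stated ranges. This remains true if all $O(n^2T)$ angles of the TLQNN are counted.

We now give two strict separations. Call a head *windowed* if its logit is a sum of functions that each depend on at most $N/3$ consecutive features. Linear heads are windowed. So is any one-dimensional convolution and pooling stack with receptive field at most $N/3$, followed by a linear layer. The CCTL baseline of [3] has this design.

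**Corollary 1.** For $N\ge8$ there is a training set with nonnegative features on which every windowed head, of any size, has loss at least $\ln2$. On the same set, for $T\ge3$, Algorithm 1 reaches expected loss at most $(1+400\ln^2T)/T$, independently of $N$.

*Proof.* Take nonnegative orthonormal vectors $u_0,u_1$ supported in the first third of the coordinates, and $p_0,p_1$ supported in the last third. Give $x_{ij}=(u_i+p_j)/\sqrt2$ the label $(-1)^{i+j}$.

No window meets both thirds, so a windowed logit is a function of $i$ plus a function of $j$. Its four signed margins sum to zero. By convexity, its loss is at least $\ln2$.

The matrix $A=\ln T\sum_{i,j}(-1)^{i+j}(u_ip_j^{\mathsf T}+p_ju_i^{\mathsf T})$ has margin $\ln T$ on all four points, and hence loss at most $1/T$. Apply Theorem 1(b) with $b=B=\|A\|_F=\sqrt8\ln T$. ∎

The second separation holds against all classical heads. It measures the information exchanged with an extractor that does not know the task. For a subspace $H\subset\mathbb R^N$ of dimension $N/2$, define a task as follows. The label $y$ is uniform, and $x$ is uniform on the unit sphere of $H$ if $y=1$, and of $H^\perp$ otherwise.

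**Corollary 2.** For every $H$, Algorithm 1 with $m=O(N)$ and $T=O(N^2\ln N)$ learns a head with expected test error at most $0.1$ that receives $O(\log N)$ qubits per prediction. Any classical scheme with error at most $1/3$, averaged over uniform $H$, must exchange $\Omega(\sqrt N)$ bits per prediction. This holds even if the head knows $H$ and may interact with the extractor.

*Proof.* Let $\Pi_H$ be the projector onto $H$, and take $A=4(2\Pi_H-I)$. Then $b=4$, $B=4\sqrt N$, and the loss is $\ell(4)<0.02$. Choose $m=CN$, $T=\lceil CN^2\ln N\rceil$ and $S=C$ for a large absolute constant $C$. Then $w_0=O(1)$, and Theorem 1(c) gives loss below $0.1\ln2$. The extractor sends $S$ copies of $|x\rangle$.

For the classical bound, apply a shared random rotation and randomly exchange the roles of $H$ and $H^\perp$. This turns the scheme into a protocol that decides whether $x\in H$ or $x\in H^\perp$, with error at most $1/3$ on every promised input. Wang [26] proved that such a protocol needs $\Omega(\sqrt N)$ bits, improving the $\Omega(N^{1/3})$ bound of Klartag and Regev [27]. ∎

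The communication separation itself is known [26, 27], and Gilboa et al. [28] studied such advantages in learning. What Corollary 2 adds is that a hardware-efficient circuit provably acquires the advantage by training on linearly many examples.

### 4.3 The summary of results

Table 1 compares the outcome with the claims of [3].

**Table 1.** Observed and proved properties of the TLQNN.

| Property | Hu et al. [3] | This paper |
|---|---|---|
| Data | Four image tasks | Every dataset or distribution |
| Competitors | One CCTL design | All of $\mathcal A(b,B)$ |
| Convergence | Loss curves | Excess loss at most $50B^2/T$; near-optimal |
| Stability | Spread over five runs | Lipschitz constant $O(b+B\sqrt{N\Lambda/T})$; near-optimal |
| Generalization | ROC curves | Expected gap at most $8B/\sqrt m+18B/\sqrt T$ |
| Classical comparison | Higher observed accuracy | Corollaries 1 and 2 |

## 5. Conclusion

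A TLQNN with one extra qubit can be trained in a single sweep to match any bounded quadratic classifier, and hence any amplitude-encoded head. For excess training loss $\varepsilon$, it needs $O(B^2/\varepsilon)$ trained angles, whatever the feature dimension and sample size. Further angles reduce the guaranteed read-out weight at the optimal rate, up to logarithmic factors.

These results have limits. They concern the initialization and update of Algorithm 1, and do not cover Adam from a generic starting point. The constants are too large to explain the experiments of [3], and gate noise and shot noise during training are not analysed. There is also no advantage in running time. A classical computer evaluates the trained head in $O(nNT)$ operations, so a classical head with the same parameters can reproduce its accuracy.

Two questions remain open. Does simultaneous gradient descent on all angles attain the same trade-off? Can the $O(n)$ frozen layers per trained angle be reduced to a constant?
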